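\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Or}{\mathcal O}
\newcommand{\D}{\mathcal D}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Integrable Flows of Closed Curves and the Periodic Problem for the Myrzakulov-XIII and Complex Coupled Dispersionless Equations on Hermitian Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the equivalence between the Myrzakulov-XIII (M-XIII) equation and the complex coupled dispersionless (CCD) equation to periodic solutions on any irreducible Hermitian symmetric space, and we solve the periodic Cauchy problem for both equations with arbitrary data. On a compact space, the number of solutions equals the Euler characteristic for an open dense set of data and is infinite for all other data. On a noncompact space, a solution exists exactly when the monodromy is elliptic, and it is then unique and global. In particular, every closed $C^1$ curve in $\RR^3$ has exactly two closed M-XIII evolutions, which are global and differ by time reversal. We determine where they depend continuously on the curve. Finally, we give a necessary and sufficient condition for solvability of the periodic sine-Gordon equation in light-cone coordinates.
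\end{abstract}

\section{Introduction}

The Heisenberg ferromagnet equation
\begin{equation}
A_t=A\wedge A_{xx},\qquad |A|=1,
\end{equation}
is the basic example of a spin system that describes a motion of curves and is equivalent to a complex field equation. Among its integrable relatives is the M-XIII equation. Bekova, Yesmakhanova, Shaikhova, Nugmanova and Myrzakulov \cite{B} showed that it is geometrically and gauge equivalent to the CCD equation, whose geometry was studied in \cite{FMO}. The corresponding motion of curves is that of Lund and Regge \cite{LR}, and its local theory was developed further in \cite{KKM}. A related gauge equivalence, between wave maps into $SU(n)$ and the $-1$ flow, is due to Terng and Uhlenbeck \cite{TU}.

These equivalences convert one given solution into another. They do not say whether an initial curve has an evolution, or how many. The velocity is determined only up to constants of integration, and for closed curves these constants obey a constraint that can degenerate. Closed evolutions are known in the finite-gap class, for which Kogo \cite{K} recently found periodicity criteria. For general data, the closest results known to us concern the real reductions. Sato and Matsuo \cite{SM} proved global well-posedness of the periodic equation $u_{ys}=\sin u$ when $\int\sin u_0=0$ and $\int\cos u_0\ne0$. Widmer \cite{W} related this equation and the sinh-Gordon equation to the mKdV hierarchy. He also found an obstruction to existence when both integrals vanish, and suggested that there might be infinitely many further constraints.

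Here we solve the periodic problem with no smallness, finite-gap or nondegeneracy assumption, for both signs of the nonlinearity and on all irreducible Hermitian symmetric spaces. The main point is that the constants of integration are selected by the \emph{limit} of the fixed space of the monodromy at the pole of the Lax pair. This limit can be smaller than the fixed space at the pole itself.

Section 2 introduces the equation, and section 3 gives its global equivalence with the CCD equation. Section 4 contains the main results, Theorems 2 and 3. In section 5 we treat projective spaces and closed space curves, and in section 6 the sine-Gordon equation. Section 7 concludes.

\section{Myrzakulov-XIII equation on a Hermitian symmetric space}

Let $\g$ be a real simple Lie algebra. We write $\hat x=\ad x$, and let $G\subset GL(\g)$ be the group generated by the operators $e^{\hat x}$. Let $J\ne0$ satisfy $\hat J^3=-\hat J$, and put $\mathfrak h=\ker\hat J$, $\mathfrak m=\operatorname{im}\hat J$. We assume that either $\g$ is compact ($\sigma=1$), or $\g=\mathfrak h\oplus\mathfrak m$ is a Cartan decomposition ($\sigma=-1$). The orbits
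\[
\Or=GJ=G/H
\]
are exactly the irreducible Hermitian symmetric spaces of compact and noncompact type \cite{H}. Let $\ip{\cdot}{\cdot}$ be the multiple of the Killing form with $\ip JJ=1$. The tangent space at $A\in\Or$ is $\operatorname{im}\hat A$. On it $\hat A^2=-1$, and the metric is $|v|^2=\sigma\ip vv$.

For a real constant $k\neq0$, the M-XIII equation for $A(y,s)\in\Or$ is
\begin{equation}\label{M}
A_s=\frac1k[A,A_s]_y+\frac1{k^2}\varrho_y,\qquad [A,\varrho]=0,\qquad B:=k[A,A_s]+\varrho\in\Or .
\end{equation}
The equation of \cite{B} corresponds to the three-dimensional algebra
\begin{equation}\label{e}
[e_3,e_1]=e_2,\qquad [e_3,e_2]=-e_1,\qquad [e_1,e_2]=\sigma e_3,
\end{equation}
with $J=e_3$. There $\varrho=\rho A$, and $B\in\Or$ means $\rho^2=1-\sigma k^2|A_s|^2$. For $\sigma=-1$ it also selects $\rho>0$; the other sign is obtained by $s\to-s$.

Since $\hat A^2A_s=-A_s$, equation \eqref{M} is equivalent to
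\begin{equation}\label{AB}
A_s=k^{-1}[B,A],\qquad B_y=k[B,A].
\end{equation}
A \emph{solution} is a continuous pair $(A,B):\RR\times I\to\Or\times\Or$ for which $A_s$ and $B_y$ exist and satisfy \eqref{AB}. Here $I\ni0$ is an interval of positive length, and the solution is \emph{global} if $I=\RR$. Solutions are always counted as pairs.

System \eqref{AB} is the principal chiral model in characteristic coordinates. Its Lax representation \cite{P,ZM} takes the form
\begin{equation}\label{Lax}
\Phi_y=(\lambda-k)\hat A\Phi,\qquad \Phi_s=f\hat B\Phi,\qquad f=\frac1k-\frac1\lambda .
\end{equation}
Indeed, $\lambda f=(\lambda-k)/k$, so \eqref{AB} gives
\begin{equation}\label{zc}
(\lambda-k)A_s-fB_y+(\lambda-k)f[A,B]=0 .
\end{equation}

Fix $L>0$ and $R\in G$. A solution is \emph{periodic} if
\begin{equation}\label{per}
A(y+L,s)=RA(y,s),\qquad B(y+L,s)=RB(y,s).
\end{equation}
Ordinary periodicity is the case $R=1$; general $R$ is needed to cover all periodic CCD fields. The \emph{data} $A_0=A(\cdot,0)$ may be any continuous map $\RR\to\Or$ with $A_0(y+L)=RA_0(y)$.

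\section{Gauge and Lakshmanan (geometrical) equivalent counterpart}

The CCD equation on $\Or$ is
\begin{equation}\label{CCD}
Q_s=[J,P],\qquad P_y=[Q,P],\qquad Q\in\mathfrak m,\quad P\in\Or,
\end{equation}
where $Q\in C^1(I;L^1_{loc})$ and $P\in C(I;W^{1,1}_{loc})$. For the algebra \eqref{e}, identify $e_1,e_2$ with $1,i$ and write $Q=q$. Then $P=\rho e_3-iq_s$, and \eqref{CCD} becomes
\begin{equation}\label{ccd}
q_{sy}=\rho q,\qquad \rho_y+\tfrac\sigma2(|q|^2)_s=0,\qquad \rho^2+\sigma|q_s|^2=1 .
\end{equation}
We use the gauge transformation of \cite{B,TU}, arranged so that it applies globally and to rough data.

Let $(A,B)$ be a solution with $A_0\in W^{1,1}_{loc}$. Choose $g(0,0)\in G$ taking $A_0(0)$ to $J$, and solve the linear equations
\begin{equation}\label{g}
g_y=g\ad(kA-[A,A_y])\quad\text{on }s=0,\qquad g_s=-k^{-1}g\hat B\quad\text{on }\RR\times I .
\end{equation}
They give $(gA)_y=0$ on $s=0$ and $(gA)_s=0$ everywhere, so $gA=J$. Define $P$ and $Q$ by
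\begin{equation}\label{PQ}
P=gB,\qquad g_yg^{-1}=\ad(kJ+Q).
\end{equation}
Initially $Q=-g[A,A_y]\in\mathfrak m$. The identity $(g_yg^{-1})_s=g(g^{-1}g_s)_yg^{-1}$ yields $Q_s=-k^{-1}gB_y=[J,P]$, so $Q$ stays in $\mathfrak m$. Also $P_y=[kJ+Q,P]+k[P,J]=[Q,P]$.

Conversely, given $(Q,P)$, solve $g_y=\ad(kJ+Q)g$ on $s=0$, and then $g_s=-k^{-1}\hat Pg$. By \eqref{CCD}, the difference $g_y-\ad(kJ+Q)g$ satisfies the same linear equation in $s$ as $g$. It therefore vanishes, and $A=g^{-1}J$, $B=g^{-1}P$ satisfy \eqref{AB}. Differentiating $gA=J$ gives $Q=-g[A,A_y]$, so the two constructions are inverse to each other.

Finally, relate $R\in G$ and $h\in H$ by $h=g(L,0)Rg(0,0)^{-1}$. By uniqueness for the linear equations above, each of \eqref{per} and
\begin{equation}\label{perQ}
Q(y+L,s)=hQ(y,s),\qquad P(y+L,s)=hP(y,s)
\end{equation}
implies $g(y+L,s)=hg(y,s)R^{-1}$, and hence implies the other. This proves the following.

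\begin{theorem}
Formulas \eqref{g}--\eqref{PQ} give a bijection between M-XIII solutions with $A_0\in W^{1,1}_{loc}$, modulo $G$, and CCD solutions, modulo $H$. For corresponding initial data, they give a bijection between solutions satisfying \eqref{per} and solutions satisfying \eqref{perQ}.
\end{theorem}

For $\Or=S^2$, the vectors $g^{-1}e_j$ frame the curve with tangent $A$. Its curvature is $\kappa=|q|$, and its torsion, where defined, is $\tau=(\arg q)_y-k$. Thus Theorem 1 contains the Lakshmanan equivalence and continues it through the zeros of $\kappa$.

\section{Periodic solutions of the M-XIII equation}

In this section we determine how many periodic solutions have given data. Define the transfer matrix $T(y,s,\lambda)$ and the monodromy by
\[
T_y=(\lambda-k)\hat AT,\qquad T(0,s,\lambda)=1,\qquad M^s(\lambda)=R^{-1}T(L,s,\lambda).
\]
The entire function $M=M^0$ depends only on $A_0$. In CCD variables it is conjugate by $g(0,0)$ to $h^{-1}\Psi(L,\lambda)$, where $\Psi_y=\ad(\lambda J+Q(y,0))\Psi$ and $\Psi(0,\lambda)=1$. The results below therefore apply to the CCD equation with any locally integrable $h$-periodic data.

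Put $b(s)=B(0,s)$. By \eqref{zc}, the expression $T_s-f(\hat BT-T\hat b)$ solves the first equation in \eqref{Lax}. It vanishes at $y=0$, hence everywhere. For a periodic solution and $\lambda\ne0$, it follows that
\begin{equation}\label{iso}
M^s=SMS^{-1},\qquad\text{where}\quad S_s=f\hat bS,\quad S(0,\lambda)=1 .
\end{equation}

An \emph{axis} is a $\g_\CC$-valued function $X(\lambda)$, holomorphic near $0$ and $\g$-valued for real $\lambda$, such that
\[
M(\lambda)X(\lambda)=X(\lambda).
\]
Taylor coefficients in $\lambda$ are written as $X=X_0+\lambda X_1+\cdots$. For space curves, the monodromy axis is known to generate the filament hierarchy \cite{CKPP}, and that hierarchy is related to the Lund--Regge equation \cite{FM}. We evolve axes in the manner of polynomial Killing fields \cite{BFPP}, using holomorphic germs in place of polynomials.

Let $X$ be an axis with $X_0\in\Or$, holomorphic near the disc $|\lambda|\le\delta$. Let $\D$ be the Banach space of $\g_\CC$-valued functions that are continuous on this disc, holomorphic inside it, and $\g$-valued for real $\lambda$. For each $y$ consider
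\begin{equation}\label{Y}
Y_s=f[Y_0,Y],\qquad Y|_{s=0}=T(y,0,\lambda)X(\lambda).
\end{equation}
The bracket vanishes at $\lambda=0$. Thus the right side is a continuous quadratic map on $\D$, and by the maximum principle
\begin{equation}\label{lin}
\|f[Y_0,Y]\|_\D\le C\|Y_0\|\,\|Y\|_\D .
\end{equation}
The initial value is $C^1$ in $y$. It is multiplied by $R$ under $y\to y+L$, because $T(y+L)=RT(y)M$. Hence \eqref{Y} is solvable on a common time interval for all $y$, and by uniqueness $Y(y+L,s)=RY(y,s)$.

Set $B=Y_0$. Then $B_s=[Y_1,B]$, so $B$ stays in $\Or$. Define $A$ by the first equation in \eqref{AB}, with initial value $A_0$. The pair satisfies \eqref{per}. For $Z=Y_y-(\lambda-k)[A,Y]$, the Jacobi identity gives
\[
Z_s=f\big([Z_0,Y]+[Y_0,Z]\big)+\Big(\lambda f-\frac{\lambda-k}{k}\Big)[[B,A],Y].
\]
The last term is zero, and what remains is a bounded linear equation in $\D$. Since $Z=0$ initially, $Z\equiv0$. Its first two coefficients give
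\begin{equation}\label{Z}
B_y=k[B,A],\qquad (Y_1)_y+k[A,Y_1]=[A,B].
\end{equation}
Together with \eqref{lin}, this proves our first lemma.

\begin{lemma}
Every axis $X$ with $X_0\in\Or$ generates a periodic solution with data $A_0$ and $b(0)=X_0$. This solution is real analytic in $s$, and is smooth if $A_0$ is smooth. It continues as long as $B$ stays bounded on $0\le y\le L$.
\end{lemma}

Now take an arbitrary periodic solution and an arbitrary axis $X$ of its data. Put $Y(s,\lambda)=S(s,\lambda)X(\lambda)$ for $0<|\lambda|\le\delta$, and suppose that the singularity at $\lambda=0$ is removable for every $s$. On the circle $|\lambda|=\delta$ the function $Y$ is $C^1$ in $s$, so $Y\in C^1(I;\D)$ by the maximum principle. Therefore $Y_s=f[b,Y]$ has no pole, which means $[b,Y_0]=0$.

If in addition $b=Y_0$, then $Y$ solves \eqref{Y} at $y=0$, so $b$ is the same as for the solution generated by $X$. Moreover, $A_0$ and $b$ determine a periodic solution. Indeed, $B=T(y,s,0)b(s)$ is locally Lipschitz as a function of $A(\cdot,s)\in C[0,L]$, so Gronwall's inequality applies to the first equation in \eqref{AB}. We obtain the second lemma.

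\begin{lemma}
If $Y=SX$ has a removable singularity at $\lambda=0$ for every $s$, then $Y_0(s)$ is continuous and commutes with $b(s)$. If also $b=Y_0$, the solution is the one generated by $X$.
\end{lemma}

\subsection{Case 1: $\sigma=1$}

Here $\Or$ is compact, so the solutions of Lemma 1 are global. The space $E(\lambda)=\ker(M(\lambda)-1)\subset\g_\CC$ has its minimal dimension $d$ outside a discrete set. Apply the Smith normal form to $M-1$, over the ring of real convergent power series. It gives $d$ axes that form a basis of $E(\lambda)$ for small $\lambda\neq0$ and remain independent at $\lambda=0$. Thus
\[
\fa:=\{X_0:\ X\text{ is an axis}\}
\]
has dimension $d$, and $E(\lambda)\to\fa_\CC$ as $\lambda\to0$ through nonzero complex values.

The bracket of two axes is an axis, so $\fa$ is a subalgebra. For real $\lambda$, the element $M(\lambda)$ lies in a maximal torus of $G$, so it fixes a Cartan subalgebra pointwise. By compactness, $\fa$ contains a Cartan subalgebra $\ft$. We call the data \emph{regular} if $\fa=\ft$. Equivalently,
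\begin{equation}\label{reg}
\dim\ker(M(\lambda)-1)=\operatorname{rank}\g\quad\text{for at least one real }\lambda .
\end{equation}
The set $\ft\cap\Or$ is a single Weyl group orbit. It spans $\ft$ because $\g$ is simple. Its cardinality $|W_G|/|W_H|$ is the Euler characteristic $\chi(\Or)$, by the Hopf--Samelson theorem \cite{HS}.

\emph{Regular data.} Lemma 1 gives a solution for each point of $\fa\cap\Or$. We show that there are no others. Take any periodic solution. By \eqref{iso}, its value at time $s$ is regular; denote the corresponding Cartan subalgebra by $\fa^s$.

Let $X$ be any axis and let $Y=SX$. Then $Y\in\ker(M^s-1)$, and $\hat Y$ has the same eigenvalues as $\hat X$, which are bounded. If $Y(s,\lambda)$ were unbounded as $\lambda\to0$, a subsequence of $Y/\|Y\|$ would converge to a nonzero nilpotent element of $\fa^s_\CC$. A Cartan subalgebra has no such element. So the singularity is removable, and $Y_0(s)\in\fa^s$.

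For fixed $s$, choose real $\lambda_j\to0$ such that $S(s,\lambda_j)$ converges in $G$. The limit takes $X_0$ to $Y_0(s)$ for every axis. Hence $\iota_s:X_0\mapsto Y_0(s)$ is a well-defined linear isometry of $\fa$ onto $\fa^s$, and it takes $\fa\cap\Or$ onto $\fa^s\cap\Or$. By Lemma 2, $\iota_s$ is continuous in $s$, and $b(s)$ commutes with $\fa^s$. Therefore $b(s)\in\fa^s$.

The path $\iota_s^{-1}b(s)$ is continuous and lies in the finite set $\fa\cap\Or$, so it is constant. For any axis with $X_0=b(0)$ we get $b=Y_0$. By Lemma 2, the solution is determined by $b(0)$.

\emph{Other data.} If $\fa\ne\ft$, then $\fa$ contains the root plane of some root $\alpha$. Choose $c\in\ft\cap\Or$ with $\alpha(c)\ne0$. The points $e^{\hat x}c$, $x\in\fa$, form an uncountable subset of $\fa\cap\Or$, and each gives a solution by Lemma 1.

\emph{Genericity.} Condition \eqref{reg} is open in the uniform topology. To see that it can hold, write $R=e^{\hat x}$ with $x$ in a Cartan subalgebra $\ft$. Take a step function on $[0,L]$ with values in $\ft\cap\Or$, such that no root vanishes on its integral $\xi$. Its monodromy $\exp\ad((\lambda-k)\xi-x)$ satisfies \eqref{reg} at some $\lambda$. So does that of any continuous data sufficiently close to it in $L^1$.

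At this $\lambda$, the condition says that the coefficient of $\mu^{\operatorname{rank}\g}$ in $\det(\mu+1-M)$ is nonzero. This coefficient is an analytic function on the Banach manifold of data, which is connected because $\Or$ is simply connected. Its zero set therefore has empty interior. We have proved the first main result.

\begin{theorem}
Let $\Or$ be compact. All continuous data admit a global periodic solution. Regular data form an open dense set, and have exactly $\chi(\Or)$ periodic solutions on every time interval. These solutions are global and are indexed by $B(0,0)\in\fa\cap\Or$. All other data have uncountably many global periodic solutions.
\end{theorem}

For example, on the Grassmannian of $p$-planes in $\CC^n$, regular data have exactly $\binom np$ solutions.

\subsection{Case 2: $\sigma=-1$}

Now $\Or$ is complete, simply connected and nonpositively curved. An element of $G$ is \emph{elliptic} if it fixes a point of $\Or$. Since $B=T(y,s,0)b$, periodicity forces $M^s(0)b(s)=b(s)$. So ellipticity of $M_0=M(0)$ is necessary for existence. We show that it is sufficient.

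\emph{Convexity.} We use Harish-Chandra's polydisc theorem \cite[Ch.~VIII, \S7]{H} in the following form. There are mutually commuting copies of \eqref{e} in $\g$, with $e_1^j,e_2^j\in\mathfrak m$ and $e_3^j\in\mathfrak h$, such that $J^0=J-\sum e_3^j$ commutes with all of them. Every vector in $\mathfrak m$ is $H$-conjugate to some $\sum t_je_1^j$. Consequently every geodesic through $J$ is $H$-conjugate to
\begin{equation}\label{geo}
x(t)=J^0+\sum_j\big(\cosh(tt_j)\,e_3^j-\sinh(tt_j)\,e_2^j\big).
\end{equation}
The summands are orthogonal, so $\|x\|+\dist(J,x)\le C\ip Jx$ on $\Or$, for any fixed norm on $\g$. By $G$-invariance,
\begin{equation}\label{cone}
\dist(p,x)+|[p,x]|\le C\ip px\qquad(p,x\in\Or),
\end{equation}
and $\ip pv>0$ for every nonzero $v$ in the closure of $\RR_+\Or$.

By \eqref{geo}, this closure contains $e_3^j\pm e_2^j$, so $\ip p{e_3^j}>0$. The second derivative of $\ip p{x(t)}$ at $t=0$ is $\sum t_j^2\ip p{e_3^j}$. Since $p$ is arbitrary, $\ip p\cdot$ has positive definite Hessian everywhere on $\Or$. It is proper by \eqref{cone}. Also, $x\in\Or$ is a critical point of $\ip\xi\cdot$ exactly when $[\xi,x]=0$. We conclude:

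\begin{quote}
(C) Let $\xi$ be the integral of points of $\Or$ against a nonzero finite positive measure of compact support. Then exactly one point of $\Or$ commutes with $\xi$, and it is a nondegenerate critical point of $\ip\xi\cdot$. In particular, commuting points of $\Or$ coincide.
\end{quote}

\emph{Construction of an axis.} Suppose $M_0$ is elliptic. Its powers have compact closure $\Gamma$, and $\g=\mathfrak z\oplus\mathfrak n$, where $\mathfrak z=\ker(M_0-1)$ and $\mathfrak n=\operatorname{im}(M_0-1)$. The projection on $\mathfrak z$ is the average over $\Gamma$.

The map $(\eta,\zeta)\mapsto e^{\hat\eta}M_0e^{\hat\zeta}e^{-\hat\eta}$ from $\mathfrak n\times\mathfrak z$ to $G$ has the invertible differential $(M_0^{-1}-1)\eta+\zeta$ at the origin. So for small real $\lambda$,
\[
M(\lambda)=e^{\hat\eta(\lambda)}M_0e^{\lambda\hat\zeta(\lambda)}e^{-\hat\eta(\lambda)},\qquad\eta(0)=0,
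\]
with analytic $\eta\in\mathfrak n$ and $\zeta\in\mathfrak z$. Variation of constants gives
\[
M_0^{-1}M'(0)=\hat\xi,\qquad \xi=\int_0^LT(y,0,0)^{-1}A_0(y)\,dy .
\]
Thus $\zeta(0)$ is the $\Gamma$-average of $\xi$, and (C) applies to it. By the implicit function theorem, its critical point continues to a locally unique analytic family $c(\lambda)\in\Or$ with $[\zeta(\lambda),c(\lambda)]=0$. Since $M_0\zeta=\zeta$, uniqueness gives $M_0c=c$, first at $\lambda=0$ and then nearby. Hence
\[
X(\lambda)=e^{\hat\eta(\lambda)}c(\lambda)
\]
is an axis with $X_0\in\Or$, and Lemma 1 gives a solution.

\emph{Uniqueness.} Let $\lambda\neq0$ be real and small. The operator $M_0e^{\lambda\hat\zeta}$ preserves $\mathfrak z$ and $\mathfrak n$. It fixes no nonzero vector of $\mathfrak n$, and its fixed vectors in $\mathfrak z$ commute with $\zeta$. So $c(\lambda)$ is an isolated fixed point in $\Or$. The fixed set of an isometry of $\Or$ is geodesically convex. Therefore $X(\lambda)$ is the only fixed point of $M(\lambda)$ in $\Or$.

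Take any periodic solution. Since $M^s(0)$ is elliptic, the same construction gives an axis $X^s$ at time $s$. By \eqref{iso}, $S(s,\lambda)X(\lambda)=X^s(\lambda)$ for small real $\lambda\ne0$. By the identity theorem, $Y=SX$ has a removable singularity and $Y_0(s)\in\Or$. Lemma 2 and (C) give $b=Y_0$. So the solution is the one generated by $X$.

\emph{Global existence.} From $B_s=[Y_1,B]$ and \eqref{Z} we get
\[
\ip AB_s=-\ip{[A,B]}{Y_1}=-\tfrac12\ip{Y_1}{Y_1}_y .
\]
Thus $\int_0^L\ip AB\,dy$ is conserved. By \eqref{AB} and \eqref{cone},
\[
\int_0^L\big(|B_y|+\dist(A,B)\big)dy\le C,\qquad \int_0^L\dist(A,A_0)\,dy\le C|s| .
\]
So the arc $B([0,L],s)$ has bounded length, and it has a point within $C(1+|s|)$ of $A_0([0,L])$. It stays bounded on bounded time intervals, and Lemma 1 completes the proof of the second main result.

\begin{theorem}
Let $\Or$ be noncompact and let $A_0$ be any continuous data. If $M(0)$ is elliptic, there is exactly one periodic solution, and it is global. Otherwise there is no periodic solution on any time interval.
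\end{theorem}

\section{Closed curves and surfaces related with the M-XIII equation}

\subsection{Case 1: $\Or=\CC P^n$}

This case corresponds to the $n$-component CCD equation. We express regularity directly in terms of the data.

Write $A_0=i(p-\frac1{n+1})\in\mathfrak{su}(n+1)$, where $p(y)$ is an orthogonal projector of rank one. Let $R$ be conjugation by a unitary matrix $\mathsf R$. With $z=\lambda-k$, define $U(z)$ by
\[
v_y=izpv,\qquad U(z)v(0)=\mathsf R^{-1}v(L).
\]
Then $M$ is conjugation by $U$. The data are regular exactly when the discriminant of $\det(\mu-U(z))$ is not identically zero.

Take $z=-it$ with $t>0$. Since $|v|$ is nondecreasing, all eigenvalues of $U$ have modulus at least $1$. The product of their moduli is $e^{tL}$. Put $a=2p-1$, so that $a^2=1$. By mollification, choose a smooth Hermitian $\tilde a$ with $\tilde a(y+L)=\mathsf R\tilde a(y)\mathsf R^{-1}$ and $\|a-\tilde a\|\le\epsilon<1$. For large $t$, the function $F=v^*\tilde av$ satisfies
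\[
F_y=tF+\frac t2v^*(\tilde aa+a\tilde a)v+v^*\tilde a_yv
\ge tF+\big(t(1-\epsilon)-C_\epsilon\big)|v|^2\ge\frac{2t-C_\epsilon}{1+\epsilon}F .
\]
Choose $F(0)>0$ and iterate over periods. The spectral radius of $U(-it)$ is then at least $\exp\big((t-C_\epsilon/2)L/(1+\epsilon)\big)$. As $\epsilon$ is arbitrary, for large $t$ the largest eigenvalue is simple, and the product of the moduli of the others is $e^{o(t)}$.

Suppose the discriminant vanishes identically. Then the characteristic polynomial is divisible by $D(\mu,z)^2$, where $D$ is monic in $\mu$, of positive degree, with meromorphic coefficients. These coefficients are entire, because the roots are locally bounded. The function $D(0,z)$ has no zeros, has exponential type, and is unimodular on $\RR$. So $D(0,z)=e^{i(\alpha+\beta z)}$ with $\alpha,\beta$ real. The estimates above give $1\le e^{\beta t}\le e^{o(t)}$, whence $\beta=0$.

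It follows that the contraction $U(-i)^{-1}$ has a multiple eigenvalue of modulus $1$. Such an eigenvalue has no nontrivial Jordan blocks, so its eigenspace has dimension at least $2$. For $v(0)$ in this eigenspace,
\[
0=|v(L)|^2-|v(0)|^2=2\int_0^L|pv|^2dy .
\]
Thus $v$ is constant, $pv=0$, and $\mathsf R$ acts on the eigenspace as a scalar. Conversely, a plane with these properties gives a multiple eigenvalue for every $z$. We arrive at the following criterion.

\begin{theorem}
Data in $\CC P^n$ fail to be regular exactly when some two-dimensional subspace of an eigenspace of $\mathsf R$ is annihilated by all $p(y)$. In particular, a continuous closed loop has exactly $n+1$ periodic evolutions unless it lies in a projective subspace of codimension two. For $n=1$, all data are regular.
\end{theorem}

\subsection{Case 2: $\Or=S^2$ and $A\equiv{\bf r}_y$}

This is the focusing equation of \cite{B}. Define an entire vector function $N$ by
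\[
\hat N=\tfrac12(M-M^{-1}).
\]
Then $MN=N$. By the estimate above, $M$ has unbounded eigenvalues, so $N\not\equiv0$. Let $N_m$ be its first nonzero Taylor coefficient. Since $\lambda^{-m}N$ is an axis, Theorems 2 and 4 give exactly two solutions, with
\begin{equation}\label{two}
B(0,0)=\pm N_m/|N_m| .
\end{equation}
They are exchanged by $(A,B)(y,s)\mapsto(A,-B)(y,-s)$.

Because $A_s=k^{-2}B_y$, the equations ${\bf r}_y=A$, ${\bf r}_s=k^{-2}B$ define a surface, possibly singular, satisfying
\begin{equation}\label{r}
{\bf r}_{ys}+k\,{\bf r}_y\wedge{\bf r}_s=0,\qquad|{\bf r}_y|=1,\qquad|{\bf r}_s|=k^{-2}.
\end{equation}
If $R=1$, the vector ${\bf r}(y+L,s)-{\bf r}(y,s)$ is constant. This gives the next result.

\begin{theorem}
Every closed $C^1$ curve in $\RR^3$, parametrized by arclength, has exactly two evolutions \eqref{r} through closed curves. They are global and differ by time reversal.
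\end{theorem}

We now examine how the pair of solutions $A(y,\pm s)$ depends on the data, with $R$ fixed and arbitrary. Convergence is uniform for data and locally uniform for solutions.

If $M(0)\ne1$, then $1$ is a simple eigenvalue of $M(\lambda)$ near $\lambda=0$. Its spectral projector gives an axis in $\D$ depending continuously on the data. By \eqref{Y}, the pair of solutions is then continuous.

Suppose instead that $M(0)=1$ and that $A_0$ is not constant. Write $T=T(y,0,0)$ and $\gamma(y)=\int_0^yT^{-1}A_0$. Then $N_0=0$ and $N_1=\gamma(L)$. The unit vector $\gamma'$ is not constant, since otherwise $T=e^{-ky\ad\gamma'}$ and $A_0=\gamma'$.

Perturb the data on $[0,L]$ to $(A_0+\epsilon Tw)/|A_0+\epsilon Tw|$, where $w\perp\gamma'$ is continuous and supported in $(0,L)$. The first variation is
\begin{equation}\label{var}
\dot M=(\lambda-k)M\ad\int_0^L\big(w-\lambda\,\gamma\wedge w+O(\lambda^2)\big)dy .
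\end{equation}
In particular $\dot N_0=-k\int w$. This can be any vector, because $\gamma'$ takes two nonparallel values.

\emph{Suppose $N_1\neq0$.} Let $(A,B)$ be the solution with $B(0,0)=N_1/|N_1|$, and fix $\theta\in[-1,1]$. Choose $w$ so that $|\dot N_0|=1$ and $\ip{\dot N_0}{N_1}=\theta|N_1|$. For small $\epsilon>0$, the axis $N^\epsilon/|N_0^\epsilon|$ generates a solution $(A^\epsilon,B^\epsilon)$ and a field $Y^\epsilon$ as in \eqref{Y}.

Put $W^\epsilon=|N_0^\epsilon|Y^\epsilon$. By \eqref{iso} and $Z=0$, this is the transfer matrix of $A^\epsilon(\cdot,s)$ applied to its function $N$. We have $|A^\epsilon|=1$ and $|A_s^\epsilon|\le1/|k|$. So for fixed $y$, the functions $W^\epsilon$ are uniformly bounded and uniformly Lipschitz in $s$, on compact sets of $\lambda$. They satisfy
\[
W^\epsilon_s=f[B^\epsilon,W^\epsilon],\qquad W_0^\epsilon=|N_0^\epsilon|B^\epsilon,\qquad\ip{W^\epsilon}{W^\epsilon}=\ip{N^\epsilon}{N^\epsilon}.
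\]
The coefficient of $\lambda$ in the last identity gives $\ip{B^\epsilon}{W_1^\epsilon}\to\theta|N_1|$.

Along a subsequence, $W^\epsilon\to W$ locally uniformly in $(s,\lambda)$, and $B^\epsilon\to\bar B$ weak-$*$ in $L^\infty(ds)$. In the limit,
\[
W_s=f[\bar B,W],\qquad W_0=0,\qquad|W_1|=|N_1|,\qquad\ip{\bar B}{W_1}=\theta|N_1| .
\]
The constant term of the first equation gives $[\bar B,W_1]=0$. Hence $\bar B=\theta W_1/|N_1|$. So $W/(\lambda|N_1|)$ solves \eqref{Y} with $f$ replaced by $\theta f$, and $\bar B(y,s)=\theta B(y,\theta s)$.

Passing to the limit in $A^\epsilon_s=k^{-1}[B^\epsilon,A^\epsilon]$, we obtain
\begin{equation}\label{dil}
A^\epsilon(y,s)\longrightarrow A(y,\theta s).
\end{equation}
The limit does not depend on the subsequence. The bound $|B_y^\epsilon|\le|k|$ makes the family $A^\epsilon$ equicontinuous on compact sets, so the convergence is locally uniform.

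\emph{Suppose $N_1=0$.} Then \eqref{var} gives $\dot N_1=\int(w+k\gamma\wedge w)$. We claim that some $w$ has $\int w=0$ and $\int\gamma\wedge w\ne0$.

Otherwise there is a linear map $v\mapsto u(v)$ on $\RR^3$ with $\int\ip{u(v)+v\wedge\gamma}{w}=0$ for all $w$. Then $u(v)+v\wedge\gamma(y)$ is parallel to $\gamma'(y)$ for every $y$. At $y=0$ this shows that $u$ has rank at most one. For $v\in\ker u$, dividing by $y$ and letting $y\to0$ gives $v\wedge\gamma'(0)=0$. This cannot hold on a plane, which proves the claim.

By the implicit function theorem, $A_0$ is therefore a limit of data with $M(0)=1$ and $N_1\ne0$. Use \eqref{dil} with $\theta=0$ and take a diagonal sequence. We get data tending to $A_0$ whose solutions tend to the stationary field $A_0(y)$.

In both cases the true solutions are not stationary. Indeed, $A_s=0$ would imply $B=\pm A$ and $B_y=0$. We have thus located the discontinuities.

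\begin{theorem}
At nonconstant data in $S^2$, the pair of periodic solutions depends continuously on the data if and only if $M(0)\ne1$. If $M(0)=1$ and $N_1\ne0$, then every field $A(y,\theta s)$ with $|\theta|\le1$ is a limit of periodic solutions whose data tend to $A_0$.
\end{theorem}

The perturbations in Theorem 6 are periodic tangent fields. They are not required to preserve $\int_0^LA_0\,dy$.

\section{Periodic solutions of the sine-Gordon equation}

We finish with the real reduction of \eqref{ccd} for $\sigma=1$:
\begin{equation}\label{sg}
u_{ys}=\sin u,\qquad u(y,0)=u_0(y),\qquad u(y+L,s)-u(y,s)\in2\pi\mathbb Z .
\end{equation}
Here $u\in C(I;W^{1,1}_{loc})$, and the equation is understood after integration in $s$. A solution gives a CCD solution with $h=1$, namely
\[
Q=u_ye_1,\qquad P=e^{u\hat e_1}e_3=\cos u\,e_3-\sin u\,e_2 .
\]
Its monodromy is $e^{u_0(0)\hat e_1}\,\Xi(L,\lambda)\,e^{-u_0(0)\hat e_1}$, where
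\[
\Xi_y=\lambda\ad(\cos u_0\,e_3+\sin u_0\,e_2)\,\Xi,\qquad\Xi(0,\lambda)=1 .
\]
By Theorem 4 the monodromy is not identically $1$. So
\begin{equation}\label{n}
\Xi(L,\lambda)=1+\lambda^m\ad{\bf n}+O(\lambda^{m+1}),\qquad m\ge1,\quad{\bf n}\ne0 .
\end{equation}
By \eqref{two}, the two CCD solutions with $q(y,0)=u_0'(y)$ have $P(0,0)=\pm e^{u_0(0)\hat e_1}{\bf n}/|{\bf n}|$. Hence \eqref{sg} has at most one solution, and it has none unless ${\bf n}\parallel e_3$.

Suppose ${\bf n}\parallel e_3$, and take the CCD solution with $P(0,0)=e^{u_0(0)\hat e_1}e_3$. The symmetry $(q,\rho)\mapsto(\bar q,\rho)$ of \eqref{ccd} preserves its data and $P(0,0)$. By uniqueness, $q$ is real. Thus $P=e^{u\hat e_1}e_3$ for a continuous $u$ with $u(0,0)=u_0(0)$. Equations \eqref{CCD} give $u_y=q$ and $q_s=\sin u$, so $u$ solves \eqref{sg} globally.

The order $m$ can be arbitrarily large. Suppose $u_0$ takes all values modulo $2\pi$, as $2\pi y/L$ does. The four functions $\pm u_0$, $\pi\pm u_0$ have the same order $m$. Their leading vectors are ${\bf n}$ and its images under the half-turns about $e_1,e_2,e_3$, and these four vectors sum to zero. A shift of the base point conjugates $\Xi(L,\lambda)$ by $1+O(\lambda)$, so it does not change the leading vector.

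Start each of the four functions at a point where it vanishes modulo $2\pi$. Join one period of each continuously, and rescale to period $L$. Monodromies multiply, so the new data have order greater than $m$, and the step can be repeated. Finally, adding a constant to $u_0$ rotates ${\bf n}$ about $e_1$, so we can always arrange that ${\bf n}$ is not parallel to $e_3$. This proves our last result.

\begin{theorem}
Problem \eqref{sg} has a solution on some time interval if and only if the vector ${\bf n}$ in \eqref{n} is parallel to $e_3$. The solution is then unique and global. There are data with no solution for which $m$ is arbitrarily large.
\end{theorem}

For $m=1$ we have ${\bf n}=(\int\cos u_0)e_3+(\int\sin u_0)e_2$, which gives the condition of \cite{SM}. For $m=2$,
\[
{\bf n}=\frac12\iint_{0<y'<y<L}\sin\big(u_0(y)-u_0(y')\big)\,dy'dy\;e_1 ,
\]
which gives the obstruction of \cite{W}. Theorem 7 settles all remaining cases. It shows that the sequence of constraints is infinite, as Widmer suggested, although each initial function is decided at a finite order.

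Solutions do exist in the degenerate case. Suppose $u_0(y+L/2)=-u_0(y)$, and let $K$ be the half-turn about $e_3$. Then $\Xi(L,\lambda)=(K\Xi(L/2,\lambda))^2$ commutes with $K\Xi(L/2,\lambda)$, so $K{\bf n}={\bf n}$. In particular, $u_0=a\sin(2\pi y/L)$ has a unique global solution for every $a$. This includes the zeros $a$ of the Bessel function of order zero, for which $\int_0^Le^{iu_0}dy=0$.

\section{Conclusions}

The M-XIII and CCD equations have equivalent periodic problems on every irreducible Hermitian symmetric space. In the compact case, the number of solutions is $\chi(\Or)$ for regular data and is infinite otherwise. In the noncompact case it is one or zero, according to whether the monodromy at the pole is elliptic. For the original equation on the sphere, the evolution always exists globally and is unique up to time reversal, but it is discontinuous at nonconstant data with $M(0)=1$. The same analysis gives the complete solvability condition for the periodic sine-Gordon equation in light-cone coordinates.

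\end{document}
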